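\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\D{\Delta}
\def\G{\Gamma}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\CC{\mathcal C}
\def\JJ{\mathcal J}
\def\tC{\widetilde{\mathcal C}}
\def\one{\mathbf 1}
\def\rk{\operatorname{rk}}

\title[Induction from a Speh and a unitary representation]{On the reducibility points of representations induced from a Speh representation and a unitary representation of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be an essentially Speh representation of a $p$-adic general linear group. Let $\pi$ be any irreducible unitary representation or, more generally, any irreducible product of essentially Speh representations. We prove that $\sigma\times\pi$ has multiplicity one, that its irreducible subquotients correspond to the ideals of an explicit finite partially ordered set, and that inclusion of ideals determines its lattice of subrepresentations. For unitary $\pi$ we give a formula for all the Langlands parameters. This extends a theorem of Tadi\'c, in which $\pi$ is a twist of $\sigma$.
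\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field. The irreducible unitary representations of the groups $GL(n,F)$ are built from Speh representations by twisting and parabolic induction. It is therefore a basic problem to describe what happens when one Speh factor is twisted so far that the induced representation reduces. M.~Tadi\'c solved this problem in \cite{T2} for two copies of the same Speh representation. Here we solve it with an arbitrary irreducible unitary representation in place of the second copy.

Put $\nu=|\det|_F$, and write $\times$ for normalized parabolic induction. We write $L(\m)$ for the Langlands quotient attached to a multisegment $\m$, and $\m(\pi)$ for the parameter of an irreducible representation $\pi$. Let $\rho$ be an irreducible unitary cuspidal representation, let $n,d\geq1$, and let $t\in\mathbb R$. With $\D=[\nu^{-(d-1)/2}\rho,\nu^{(d-1)/2}\rho]$, put
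$$
\m_\rho(n,d;t)=(\nu^{(t-n+1)/2}\D,\nu^{(t-n+3)/2}\D,\dots,\nu^{(t+n-1)/2}\D),\qquad
u_\rho(n,d;t)=L(\m_\rho(n,d;t)).
$$
These are the essentially Speh representations. For $nd=0$ the multisegment is taken to be empty. By \cite{T1}, the irreducible unitary representations are exactly the products of representations $u_\rho(n,d;0)$ and of complementary series $u_\rho(n,d;t)\times u_\rho(n,d;-t)$, $0<t<1$.

The main result of \cite{T2} concerns $u_\rho(n,d;-k)\times u_\rho(n,d;k)$ for an integer $0<k<n+d$. This representation has multiplicity one and length $1+\min(k,n,d,n+d-k)$, its subrepresentations form a chain, and the parameters of its subquotients are explicit. To state our extension, put
$$
C(n,n')=\{|n-n'|+1,\ |n-n'|+3,\ \dots,\ n+n'-1\}.
$$

\begin{definition}\label{def-link}
Fix $\sigma=u_\rho(n,d;t)$. A \emph{link} of $\sigma$ with $\tau'=u_\rho(n',d';t')$ is a triple $(\tau',i',j')$ such that
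$$
|i'|\in C(n,n'),\qquad |j'|\in C(d,d'),\qquad i'j'>0,\qquad i'+j'=t-t'.
$$
For $\tau''=u_\rho(n'',d'';t'')$ we order the links by
$$
(\tau',i',j')\leq(\tau'',i'',j'')\iff i''-i'\geq|n''-n'|\ \text{ and }\ j'-j''\geq|d''-d'|.
$$
If $\pi$ is a product of essentially Speh representations, $P(\sigma,\pi)$ denotes the partially ordered set of all links of $\sigma$ with factors of $\pi$. Isomorphic factors are counted once, and factors attached to $\rho'\not\cong\rho$ contribute nothing.
\end{definition}

An \emph{ideal} of a partially ordered set is a downward closed subset, and a \emph{filter} is an upward closed one.

\begin{theorem}\label{main}
Let $\sigma$ be an essentially Speh representation. Let $\pi$ be an irreducible product of any number of essentially Speh representations, for example any irreducible unitary representation. Put $P=P(\sigma,\pi)$.
\begin{enumerate}
\item The representation $\sigma\times\pi$ has multiplicity one. There is a bijection $I\mapsto L_I$ from the ideals of $P$ onto its irreducible subquotients.
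\item A set of irreducible subquotients is the set of composition factors of a subrepresentation if and only if, together with $L_I$, it contains all $L_{I'}$ with $I'\subseteq I$.
\item The unique irreducible subrepresentation is $L_\emptyset$, and the unique irreducible quotient is $L_P$. The socle and radical filtrations coincide, and their layers are $\bigoplus_{|I|=k}L_I$, $0\leq k\leq|P|$.
\end{enumerate}
\end{theorem}

If $\pi$ has one factor, then $P$ is a chain. In the case of \cite{T2} it has $\min(k,n,d,n+d-k)$ elements. With more factors the answer is much richer. For instance, the subquotients can be indexed by all alternating sign matrices of a given size (Corollary \ref{asm}).

Proposition \ref{param} gives the Langlands parameter of $L_I$ in general. For unitary $\pi$ there is a direct formula, which we now describe. We may assume $t\geq0$, since the other case follows by passing to contragredients (Remark \ref{label}). Let $t_0\in(-1,0]$ satisfy $t-t_0\in\Z$. Define $t(n',d')\in\{t_0,t_0+1\}$ by
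$$
t-t(n',d')\equiv n+d+n'+d'\pmod 2.
$$
Let $Q$ be the finite set of links of $\sigma$ with all the representations $u_\rho(n',d';t(n',d'))$. It contains $P$. We write its elements as $q=(n',d',i,j)$. Call $q$ \emph{early} if $t(n',d')=t_0$, and \emph{late} otherwise. Put
$$
\theta(n',d';s)=\m_\rho(n',d'+1;s)+\m_\rho(n',d'-1;s)-\m_\rho(n'+1,d';s)-\m_\rho(n'-1,d';s).
$$
Set $\theta_q=\theta(n',d';t_0+1)$ for early $q$, and $\theta_q=-\theta(n',d';t_0)$ for late $q$.

Let $I$ be an ideal of $P$. Call a link of $Q$ \emph{low} if it is $\leq$ an element of $I$, and \emph{high} if it is $\geq$ an element of $P\setminus I$. Given $q=(n',d',i,j)$, go through the links having the same $d'$ and $j$ and first coordinates $n',n'+1,n'+2,\dots$, until a low or a high one is met. Let $K(I)$ be the set of those $q$ for which this search ends at a high link.

\begin{theorem}\label{main-L}
If $\pi$ is irreducible and unitary and $t\geq0$, then
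$$
L_I\cong L\Big(\m(\sigma)+\m(\pi)+\sum_{q\in K(I)}\theta_q\Big).
$$
\end{theorem}

One might hope to allow an arbitrary twisted unitary representation in place of $\sigma$ as well. Multiplicity one then fails. Proposition \ref{sharp} shows that it holds for all twists and all unitary $\pi$ exactly when the factors of $\sigma$ lie on distinct cuspidal lines. We do not determine the composition series beyond that range.

The closest earlier work concerns two factors. B.~Leclerc \cite{Le} decomposed the product of two evaluation modules. M.~Gurevich \cite{G1,G2} proved multiplicity one for the product of two ladder representations and gave a rule for its composition factors, which covers two arbitrary essentially Speh representations. The uniqueness of the irreducible subrepresentation and quotient in Theorem \ref{main} is known from \cite{LM2}, following \cite{KKKO}. The point of the present paper is that the number of factors of $\pi$ is arbitrary.

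We do not use derivatives. Instead we expand $\sigma$ as a Laurent polynomial in a family of representations which contains the factors of $\pi$ and whose products are all irreducible. The idea of reading such an expansion as a composition series, after clearing denominators, is due to D.~Hernandez and B.~Leclerc \cite{HL}. Our expansion is a form of the dimer formulas of \cite{Sp,MS}, and our description of its exponents is a combinatorial counterpart of the resolutions in \cite{CKP}. We prove it directly in the form that we need. We then determine which monomials belong to the same subquotient. Jantzen filtrations, of the kind studied in \cite{FH}, keep some monomials apart, and the absence of poles in the class of a representation keeps the others together. The resulting truncations resemble the freezing operators of \cite{FQ}.

The second section collects notation and known results. The third treats Jantzen filtrations, and the fourth gives the Laurent expansion. The composition series is found in the fifth section and the lattice of subrepresentations in the sixth. The seventh section proves Theorem \ref{main-L}, and ends with an example and with the case of several factors on both sides.

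\section{Notation and preliminaries}

\subsection{The ring of representations}
We follow \cite{Z}. Let $R$ be the Grothendieck ring of smooth representations of finite length of all the groups $GL(n,F)$. We use the same letter for a representation and its class. The ring $R$ is a polynomial ring in the essentially square integrable representations $\delta(\D)$. We write $\D\to\D'$ if $\D$ precedes $\D'$, and $\leq$ for Zelevinsky's order on multisegments. The standard representation $\lambda(\m)$ equals $L(\m)$ plus terms $L(\n)$ with $\n<\m$. Hence $L(\m)\times L(\n)$ contains $L(\m+\n)$, and its other subquotients have smaller parameters.

For a segment $\G$, let $\rk_\G(\m)$ be the number of segments of $\m$ containing $\G$. These numbers are additive in $\m$ and determine $\m$. If $\n\leq\m$, then $\rk_\G(\n)\geq\rk_\G(\m)$. We use the following result of \cite[\S2]{LM2}.

\begin{theorem}\label{socle}
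If $X\times X$ and $Y$ are irreducible, then $Y\times X$ has a unique irreducible subrepresentation.
\end{theorem}

Suppose that $\pi''$ is irreducible and that its cuspidal support avoids all the cuspidal lines meeting the support of $Y$. Then $Z\mapsto Z\times\pi''$ preserves irreducibility of subquotients of $Y$, and it is an isomorphism between the lattices of subrepresentations of $Y$ and $Y\times\pi''$. So we may discard the factors of $\pi$ which are not on the line of $\sigma$.

Choose a cuspidal representation $\rho_0$ on this line, and write $[i,j]$ for the segment $[\nu^i\rho_0,\nu^j\rho_0]$. We choose $\rho_0$ and $N$ so that all supports under consideration lie in $[1,N-1]$. The symbol $\one(\cdot)$ is $1$ if the statement in it is true, and $0$ otherwise.

\subsection{Flag minors}
For $A=\{i_1<\dots<i_k\}\subseteq\{1,\dots,N\}$ put
$$
\m_A=([1,i_1-1],[2,i_2-1],\dots,[k,i_k-1]),\qquad x_A=L(\m_A),
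$$
with empty segments omitted. We have $x_A=1$ exactly for $A=[1,k]$, and we call these sets \emph{trivial}. The set
\begin{equation}\label{spehset}
[1,\alpha]\cup[\alpha+d+1,\alpha+d+n]
\end{equation}
gives $u_\rho(n,d;t)$, where $t$ is $2\alpha+n+d$ plus a constant depending only on $\rho_0$.

By the determinantal formula for ladders \cite{LM1}, $x_A$ is the minor with rows $[1,k]$ and columns $A$ of the upper unitriangular matrix with entries $\delta([i,j-1])$. The $x_A\ne1$ are pairwise non-associate primes of $R$. Indeed, the minors of a generic matrix are distinct primes. After inverting its leading principal minors, the Gauss decomposition identifies the minor with rows $[1,k]$ and columns $A$ with a unit times $x_A$.

For $i<j<k$ outside a set $E$, write $Ej$ for $E\cup\{j\}$, and so on. We have the Pl\"ucker relation
\begin{equation}\label{plucker}
x_{Ej}\,x_{Eik}=x_{Ei}\,x_{Ejk}+x_{Ek}\,x_{Eij}.
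\end{equation}
For $E=[1,\alpha]\cup[\alpha+d+2,\alpha+d+n]$ and $(i,j,k)=(\alpha+1,\alpha+d+1,\alpha+d+n+1)$ it reads, factor by factor,
\begin{multline}\label{tsystem}
u_\rho(n,d;t-1)\,u_\rho(n,d;t+1)\\
=u_\rho(n-1,d;t)\,u_\rho(n+1,d;t)+u_\rho(n,d+1;t)\,u_\rho(n,d-1;t).
\end{multline}

\subsection{Profiles and weak separation}
Define $p_A(y)=|A\cap[y,N]|$ for $1\leq y\leq N+1$. The functions $p=p_A+m$, $m\in\Z$, are the \emph{profiles} of $A$. For them we put $x_p=x_A$ and $\m_p=\m_A$. Profiles are ordered pointwise, and $\vee$ and $\wedge$ denote the pointwise maximum and minimum.

We say that $A$ and $B$ \emph{cross} if they have profiles $p$ and $q$ such that the statement $p(y)>q(y)$ is alternately true and false (or false and true) at four points $y_1<y_2<y_3<y_4$. Otherwise they are \emph{weakly separated}. This means that $p_A-p_B$, read cyclically, rises once and falls once, and it is the notion introduced in \cite{LZ}. The sets $[1,k]$ and $[k,N]$ cross no set. They and their profiles are called \emph{frozen}.

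A \emph{cluster} is a maximal collection of pairwise weakly separated sets. It contains all frozen sets. A \emph{flip} exchanges $Ej$ and $Eik$ in the presence of $Ei,Ek,Eij,Ejk$.

\begin{theorem}\label{known}
\begin{enumerate}
\item $x_{A_1}\times\dots\times x_{A_r}$ is irreducible if and only if the sets $A_1,\dots,A_r$ are pairwise weakly separated \cite[Theorems 1 and 2]{LNT}.
\item A flip takes a cluster to a cluster, and any two clusters are connected by flips \cite{LZ,DKK1,DKK2}.
\end{enumerate}
\end{theorem}

In \cite{LNT}, (1) is stated for affine Hecke algebras and the Zelevinsky classification. It carries over to our setting by the theory of types \cite{BK} and the Zelevinsky involution \cite{Au}.

For a cluster $\CC$, the monomials in the $x_A$, with $A\in\CC$ non-trivial, are thus distinct irreducible representations. In particular, these $x_A$ are algebraically independent.

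\section{Some general lemmas on Jantzen filtrations}

Let $X$ and $Y$ have finite length. Regard $\mathcal A=X\times\nu^sY$ and $\mathcal B=\nu^sY\times X$ as smooth representations over $\mathbb C[[s]]$. The standard intertwining operator $M=M_{X,Y}$ from $\mathcal A$ to $\mathcal B$ is defined and invertible once $s$ is inverted. It is functorial in $X$ and $Y$. It satisfies $M_{X_1\times X_2,Y}=(M_{X_1,Y}\times1)\circ(1\times M_{X_2,Y})$, and similarly in $Y$. For irreducible $X$ and $Y$, its composition with the operator in the opposite direction is a non-zero scalar. See \cite[IV]{W} for these facts.

Let $F^j$ be the image of $\{a\in\mathcal A: Ma\in s^j\mathcal B\}$ in $\mathcal A/s\mathcal A=X\times Y$. This is the Jantzen filtration, a finite decreasing filtration by subrepresentations. Put
$$
\partial(X,Y)=\sum_j j\,(F^j/F^{j+1})\in R.
$$

\begin{lemma}\label{der}
The map $\partial$ induces a bi-additive map $R\times R\to R$ which is a derivation in each variable. If $X$ and $Y$ are irreducible, then $\partial(X,Y)+\partial(Y,X)\in\Z\,XY$.
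\end{lemma}

\begin{proof}
Take $k$ with $s^kM\mathcal A\subseteq\mathcal B$. The usual Jantzen sum formula gives
$$
\partial(X,Y)=(\mathcal B/s^kM\mathcal A)-k\,XY.
$$
By functoriality and the snake lemma, the right hand side is additive on short exact sequences in $X$ and in $Y$. The class of the cokernel is additive under composition of injective maps. Since induction is exact, inducing a map with a further representation multiplies this class by the class of that representation. The remaining claims now follow from the last two properties of $M$.
\end{proof}

We extend $\partial$ to the field of fractions of $R$ as a derivation in each variable. The next formula is a semi-classical form of the commutation rule for quantum flag minors in \cite{LZ}.

\begin{lemma}\label{omega}
Let $A$ and $B$ be weakly separated, let $p$ be a profile of $A$, and put $B_0=[1,|B|]$. Then
$$
\partial(x_A,x_B)=\big(\max(p-p_B)-\max(p-p_{B_0})\big)\,x_Ax_B.
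$$
\end{lemma}

\begin{proof}
Let $w:R\to\Z$ be the ring homomorphism which counts generic subquotients. The operator $M_{\nu^i\rho_0,\nu^j\rho_0}$ has a simple pole at $s=0$ if $i=j$, and otherwise it is regular and non-zero there. If $|i-j|=1$, its composition with the opposite operator has a simple zero (see \cite{Sh}). Hence
$$
w\partial(\nu^i\rho_0,\nu^j\rho_0)=\one(i=j+1)-\one(i=j).
$$
The number $w\partial(X,Y)$ vanishes if $X$ or $Y$ is irreducible and not generic. So we may replace $\delta(\D)$ by the product of the elements of $\D$, and Lemma \ref{der} gives
$$
\beta(\D,\D'):=w\partial(\delta(\D),\delta(\D'))=|\D\cap\nu\D'|-|\D\cap\D'|.
$$
Put $\epsilon(\D,\D')=\one(\D\to\D')-\one(\D'\to\D)$. We claim that
\begin{equation}\label{twoseg}
\partial(\delta(\D),\delta(\D'))=\beta(\D,\D')\,\delta(\D)\delta(\D')+\epsilon(\D,\D')\,L(\D,\D').
\end{equation}
For unlinked segments the product is irreducible and generic, so this is clear. For linked segments it consists of $L(\D,\D')$ and a generic representation. If $\D'\to\D$, the operator is regular at $s=0$ and non-zero on the Langlands quotient. The coefficient of $L(\D,\D')$ is then $0$, which agrees with \eqref{twoseg} because $\beta=1$. The case $\D\to\D'$ follows from the last claim of Lemma \ref{der}.

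Extend $\omega=\beta+\epsilon$ bi-additively to multisegments. By \eqref{twoseg}, $\partial(L(\m),L(\n))$ equals $\omega(\m,\n)\lambda(\m+\n)$ plus a combination of standard representations with smaller parameters. Since $x_A\times x_B$ is irreducible, $\partial(x_A,x_B)=\omega(\m_A,\m_B)\,x_Ax_B$.

It remains to compute this number. For $a\leq i$ and $b\leq j$ we have
$$
\omega([a,i-1],[b,j-1])=\begin{cases}
\one(i=b)-\one(i=j),&a<b,\\
-\one(a<i\leq j),&a=b,\\
0,&a>b.\end{cases}
$$
Write $A=\{i_1<\dots<i_k\}$ and $B=\{j_1<\dots<j_l\}$. Summation gives
$$
\omega(\m_A,\m_B)=|A\cap[1,l]|-\#\{a\leq\min(k,l):i_a\leq j_a\}-\#\{(a,b):a<b,\ i_a=j_b\}.
$$
Put $D(y)=|B\cap[1,y-1]|-|A\cap[1,y-1]|=p_A(y)-p_B(y)+l-k$. The second of the three counts is $\#\{y\in A:D(y)\leq0\}-\max(k-l,0)$. The third is $\#\{y\in A\cap B:D(y)>0\}$. Therefore
$$
\omega(\m_A,\m_B)=-p_A(l+1)+\max(k-l,0)+\#\{y\in A\setminus B:D(y)>0\}.
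$$
The last term counts the descents of $D$ from positive values. We have $D(1)=0$ and $D(N+1)=l-k$, and cyclically $D$ falls only once. So this term is $\max D-\max(l-k,0)$, and
$$
\omega(\m_A,\m_B)=\max(p_A-p_B)-p_A(l+1).
$$
Finally, $p_A(l+1)=\max(p_A-p_{B_0})$, and the result is unchanged if $p_A$ is replaced by $p$.
\end{proof}

\section{Definition of Laurent monomials representing composition series}

\subsection{Free profiles}
Let $\sigma=x_V$, where $V$ is the set \eqref{spehset}, and put $v=p_V$. Put $y_1=\alpha+1$, $y_2=y_1+d$ and $y_3=y_2+n$, so that $v(y_1)=v(y_2)=n$ and $v(y_3)=0$. Consider the frozen profiles
\begin{align*}
g_1(y)&=n+\max(y_1-y,0),& g_2(y)&=\max(y_3-y,0),\\
h_1(y)&=1+\min(n,y_3-y),& h_2(y)&=1+\max(y_1+n-y,0).
\end{align*}
Then $g_1\wedge g_2=v$ and $h_1\vee h_2=v+1$, and no $h_i$ is $\leq$ any $g_j$. Call a profile $p$ \emph{free} if $p\not\leq g_1,g_2$ and $p\not\geq h_1,h_2$. These four conditions say, in order, that
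\begin{equation}\label{free}
p(y_1)>n,\qquad p(y_3)>0,\qquad p(y_2)\leq n,\qquad \big(p(1)\leq v(1)\ \text{ or }\ p(N+1)\leq0\big).
\end{equation}
So a set with a free profile crosses $V$. In particular, frozen profiles are not free. For a collection $S$ of sets, let $P_S$ be the finite partially ordered set of free profiles of members of $S$.

\begin{lemma}\label{links}
If the $x_A$, $A\in S$, are essentially Speh representations, then $P_S$ is isomorphic to the partially ordered set of links of $\sigma$ with them.
\end{lemma}

\begin{proof}
Let $A$ be the set \eqref{spehset} with parameters $\alpha',n',d'$, and let $p=p_A+m$. Put $k=m+\alpha'+n'-\alpha-n$ and $z=y_1+n-y$. Then
\begin{equation}\label{shape}
p(y)=\max\big(m,\ k+z,\ \min(m+n',k+d'+z)\big).
\end{equation}
The points $y_1,y_2,y_3$ correspond to $z=n,\ n-d,\ -d$. The last condition of \eqref{free} says that $k\leq0$ or $m\leq0$. In these two cases \eqref{free} becomes, respectively,
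\begin{align*}
\text{(I)}&\quad 0<m\leq n<m+n',\qquad k\leq0<k+d'\leq d;\\
\text{(II)}&\quad m\leq0<m+n'\leq n,\qquad 0<k\leq d<k+d'.
\end{align*}
Put $i=2m+n'-n-1$ and $j=d-d'+1-2k$, so that $i+j=t-t'$. Then (I) says that $i\in C(n,n')$ and $j\in C(d,d')$, and (II) says the same of $-i$ and $-j$. This is the required bijection.

Let $p''$ be another free profile, with data $m'',k'',n'',d''$. The relation of Definition \ref{def-link} is equivalent to
$$
m\leq m'',\qquad k\leq k'',\qquad m+n'\leq m''+n'',\qquad k+d'\leq k''+d''.
$$
By \eqref{shape}, these inequalities imply $p\leq p''$. Conversely, let $p\leq p''$. The values at $N+1$ and $1$ give the first two inequalities. Hence $p$ and $p''$ are both of type (I) or both of type (II), and so $m''<m+n'$ and $k''<k+d'$. Evaluation at $z=m+n'-k-d'$ now gives the other two.
\end{proof}

\subsection{The expansion}
For a cluster $\CC$, let $\tC$ be the partially ordered set of all profiles of its members. An ideal of $\tC$ is \emph{admissible} if it contains $g_1,g_2$ and contains neither $h_1$ nor $h_2$. The map $J\mapsto J\cap P_\CC$ is a bijection from the set $\JJ$ of admissible ideals onto the set of ideals of $P_\CC$.

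For a finitely supported $\Z$-valued function $e$ on profiles, and for a profile $q$, put
\begin{align*}
G_e(q)&=\one(q\leq g_1)+\one(q\leq g_2)-\sum_pe(p)\one(q\leq p),\\
H_e(q)&=\one(q\geq h_1)+\one(q\geq h_2)-\sum_pe(p)\one(q\geq p+1).
\end{align*}
We write $\langle p\rangle$ for the characteristic function of $\{p\}$.

\begin{proposition}\label{expansion}
Let $\CC$ be a cluster. For each $J\in\JJ$ there is a unique finitely supported function $e=e_J$, with support in $\tC$, such that
\begin{equation}\label{GH}
G_e(q)=\one(q\in J),\qquad H_e(q)=\one(q\notin J)\qquad\text{for all }q\in\tC.
\end{equation}
With $X_J=\prod_px_p^{e_J(p)}$ we have $\sigma=\sum_{J\in\JJ}X_J$.
\end{proposition}

\begin{proof}
The first equation alone determines $e$, as one sees by evaluating at a maximal element of the support of the difference of two solutions. If $V\in\CC$, then $P_\CC$ is empty. There is then one admissible ideal, and $e=\langle v\rangle$ solves \eqref{GH}. By Theorem \ref{known}, it is enough to show that the proposition passes from $\CC$ to a cluster $\CC'$ obtained by a flip.

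Suppose that the flip replaces $Ej$ by $Eik$. Put
$$
f=p_{Ej},\quad f'=p_{Eik},\quad a_1=p_{Ei},\quad a_2=p_{Ejk}-1,\quad b_1=p_{Ek},\quad b_2=p_{Eij}.
$$
The differences with $f$ are constant on each of $[1,i]$, $[i+1,j]$, $[j+1,k]$, $[k+1,N+1]$:
\begin{gather*}
a_1-f=(0,-1,0,0),\qquad a_2-f=(0,0,0,-1),\\
b_1-f=(0,0,1,0),\qquad b_2-f=(1,0,0,0),\qquad f'-f=(1,0,1,0).
\end{gather*}
Thus
$$
f=a_1\vee a_2=b_1\wedge b_2,\qquad f'=b_1\vee b_2=(a_1+1)\wedge(a_2+1).
$$
For the opposite flip we let $(b_1,b_2,f',a_1+1,a_2+1,f+1)$ play the role of $(a_1,a_2,f,b_1,b_2,f')$. The differences are then the same up to a cyclic rotation of the four intervals. So the argument below covers both directions.

For $q\in\tC$ we have
\begin{equation}\label{prime1}
q\leq f'\Rightarrow q\leq b_1\text{ or }q\leq b_2,\qquad
q\geq f'\Rightarrow q\geq a_1+1\text{ or }q\geq a_2+1.
\end{equation}
Otherwise $q-f$ would be positive somewhere on the first and third intervals, and non-positive somewhere on the second and fourth. Two members of $\CC$ would then cross. Symmetrically, for $q\in\tC'$,
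\begin{equation}\label{prime2}
q\leq f\Rightarrow q\leq a_1\text{ or }q\leq a_2,\qquad
q\geq f\Rightarrow q\geq b_1\text{ or }q\geq b_2.
\end{equation}
Put
$$
\mu=\langle a_1\rangle+\langle a_2\rangle-\langle f\rangle-\langle f'-1\rangle,\qquad
\mu'=\langle b_1\rangle+\langle b_2\rangle-\langle f\rangle-\langle f'\rangle.
$$
For $q\in\tC\cup\tC'$, inclusion and exclusion together with \eqref{prime1} and \eqref{prime2} give
\begin{equation}\label{mu}
\begin{aligned}
\textstyle\sum_p\mu(p)\one(q\leq p)&=-\one(q=f),&\quad\textstyle\sum_p\mu(p)\one(q\geq p+1)&=-\one(q=f'),\\
\textstyle\sum_p\mu'(p)\one(q\leq p)&=-\one(q=f'),&\textstyle\sum_p\mu'(p)\one(q\geq p+1)&=-\one(q=f+1).
\end{aligned}
\end{equation}

Let $J\in\JJ$ and $e=e_J$. The function $G_e$ is a linear combination of functions $\one(\,\cdot\leq p)$, and $H_e$ is one of functions $\one(\,\cdot\geq p)$, with $p\in\tC$ in both cases. So the last three identities of \eqref{mu} give
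\begin{equation}\label{values}
\begin{aligned}
G_e(f')&=\one(a_1+1\in J)+\one(a_2+1\in J)-\one(f+1\in J),\\
H_e(f')&=\one(b_1\notin J)+\one(b_2\notin J)-\one(f\notin J),\\
e(f)&=\one(b_1\in J)+\one(b_2\in J)-\one(f\in J)-G_e(f').
\end{aligned}
\end{equation}
The same holds after translating all six profiles by an integer.

We group the admissible ideals of $\tC$ and $\tC'$ according to their intersection $K$ with $\tC\cap\tC'$. By \eqref{prime2}, an extension of $K$ to $\tC$ may contain $f$ exactly when $a_1,a_2\in K$, and may omit $f$ exactly when $b_1,b_2\notin K$. The same holds for the translates, and symmetrically for $\tC'$. After a translation of the six profiles, $K$ is in one of the four cases of the table below. Let $J$ be its largest extension to $\tC$, and let $e=e_J$. Then $f\in J$ and $f+1\notin J$. For $m\neq0$, \eqref{values} gives
$$
G_e(f'+m)=\one(m<0),\qquad H_e(f'+m)=\one(m>0),\qquad e(f+m)=0.
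$$
For $m=0$ it gives the following values.
$$
\begin{array}{c|l|c|c}
&\text{condition on }K&\text{extensions to }\tC,\ \tC'&G_e(f'),\ H_e(f'),\ e(f)\\\hline
\text{(i)}&a_1,a_2\in K,\ \ b_1,b_2\notin K&2,\ 1&0,\ 2,\ -1\\
\text{(ii)}&\text{exactly one }b_i\in K&1,\ 1&0,\ 1,\ 0\\
\text{(iii)}&b_1,b_2\in K,\ \ a_1+1,a_2+1\notin K&1,\ 2&0,\ 0,\ 1\\
\text{(iv)}&\text{exactly one }a_i+1\in K&1,\ 1&1,\ 0,\ 0
\end{array}
$$
In cases (ii) and (iv), $e$ is supported in $\tC'$ and solves \eqref{GH} for the extension to $\tC'$. The monomial is unchanged.

In case (iii), $e+\mu$ and $e+\mu'$ are supported in $\tC'$. By \eqref{mu} they solve \eqref{GH} for the extensions without and with $f'$, respectively. By \eqref{plucker}, the sum of their monomials is
$$
X_J\,(x_{a_1}x_{a_2}+x_{b_1}x_{b_2})/(x_fx_{f'})=X_J.
$$

In case (i), $e-\mu$ is supported in $\tC'$ and solves \eqref{GH} for the extension $J'$ to $\tC'$. Now apply case (iii) to the opposite flip. By uniqueness, $X_{J'}$ is the sum of the monomials of the two extensions to $\tC$.

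So every admissible ideal of $\tC'$ has a solution, and the sum of all the monomials is preserved.
\end{proof}

\subsection{Key lemma}
For $J\in\JJ$ and $B\in\CC$, define the \emph{height}
$$
J(B)=\max\{m:p_B+m\in J\}.
$$
The heights determine $J$. For frozen $B$ the height does not depend on $J$.

\begin{lemma}\label{key}
\begin{enumerate}
\item For each $B\in\CC$ there is $c_B\in\Z$ such that, for all $J\in\JJ$,
$$
\partial(X_J,x_B)=(c_B-J(B))\,X_Jx_B.
$$
In particular, the $X_J$ are distinct Laurent monomials.
\item Let $J$ and $J'=J\sqcup\{p\}$ be admissible, where $p$ is a profile of $A$. Then $x_A$ has exponent $-1$ in $X_{J'}$. Moreover, $J$ and $J'$ are the only admissible ideals which have the same heights as $J$ at all $B\ne A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equation of \eqref{GH}, at a sufficiently small $q$, gives $\sum_pe_J(p)=1$. Sum the second equation over $q=p_B+m$, $m\leq M$, with $M$ large. The left hand side gives a constant minus $\sum_pe_J(p)(M-\max(p-p_B))$, and the right hand side gives $M-J(B)$. Thus
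$$
\sum_pe_J(p)\max(p-p_B)+J(B)
$$
does not depend on $J$. Apply this to $B$ and to the frozen set $B_0$, and use Lemmas \ref{der} and \ref{omega}.

(2) The profile $p$ is free, so $A$ is not frozen. Evaluate the first equation of \eqref{GH} at the maximal elements of the support of $e_{J'}-\langle g_1\rangle-\langle g_2\rangle$. This shows that the support lies in $J'$. Since $p$ is maximal in $J'$, evaluation at $p$ gives $e_{J'}(p)=-1$. In the same way, the second equation shows that $e_{J'}(r)=0$ if $r$ is not frozen and $r+1\in J'$. So $e_{J'}$ vanishes at the other profiles of $A$, and the first claim follows.

The function $\eta=e_{J'}-e_J$ satisfies, for $q\in\tC$,
\begin{equation}\label{eta}
\sum_r\eta(r)\one(q\leq r)=-\one(q=p),\qquad\sum_r\eta(r)\one(q\geq r+1)=\one(q=p).
\end{equation}
Hence its support lies between $p-1$ and $p$. We have $\sum_r\eta(r)=0$, and $X_J\neq X_{J'}$ by (1). So the support contains some $r$ with $p-1<r<p$, and $r$ is not a profile of $A$. Now $r\in J$ and $r+1\notin J$. Any ideal with the same heights as $J$ away from $A$ therefore contains $p-1$ and omits $p+1$.
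\end{proof}

\section{Composition series}

In this section and the next we work in slightly greater generality than Theorem \ref{main}. Let $S$ be a weakly separated collection of non-trivial sets, and let
$$
\pi=\prod_{B\in S}x_B^{m_B},\qquad m_B\geq1.
$$
So the factors of $\pi$ may be any ladders with consecutive beginnings. By Theorem \ref{known} and Lemma \ref{links}, the situation of Theorem \ref{main} is included, with $P=P_S$. Fix a cluster $\CC\supseteq S$. By a \emph{monomial} we mean a product of representations $x_B$, $B\in\CC$. It is irreducible, so the order of its factors does not matter.

\begin{lemma}\label{support}
For every subquotient $Y$ of $\sigma\times\pi$ there is a unique subset $\JJ(Y)\subseteq\JJ$ such that $Y=\pi\sum_{J\in\JJ(Y)}X_J$ in $R$. The sets $\JJ(L)$, for the terms $L$ of a composition series, partition $\JJ$. In particular, $\sigma\times\pi$ has multiplicity one.
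\end{lemma}

\begin{proof}
Choose a monomial $\Pi$ which clears the denominators of all the $X_J$. By Proposition \ref{expansion} and Lemma \ref{key}(1), the composition factors of $\sigma\times\pi\times\Pi$ are the distinct monomials $X_J\pi\Pi$, each occurring once. The class of its subquotient $Y\times\Pi$ is a sum of some of them. Divide by $\Pi$. The uniqueness and the partition property follow from the linear independence of the $X_J$.
\end{proof}

Clearly $\JJ(Y\times\pi')=\JJ(Y)$ for every monomial $\pi'$. By multiplicity one, sums and intersections of subrepresentations correspond to unions and intersections of the sets $\JJ(Y)$.

\begin{lemma}\label{filt}
For $B\in S$ and $c\in\Z$, there is a subrepresentation $Y$ of $\sigma\times\pi$ with $\JJ(Y)=\{J:J(B)\leq c\}$.
\end{lemma}

\begin{proof}
Let $F^j$ be the Jantzen filtration of $\sigma\times x_B$. By Proposition \ref{expansion} and Lemma \ref{key}(1),
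$$
\sum_jj\sum_{J\in\JJ(F^j/F^{j+1})}X_Jx_B=\partial(\sigma,x_B)=\sum_J(c_B-J(B))\,X_Jx_B.
$$
The sets $\JJ(F^j/F^{j+1})$ partition $\JJ$. Comparing coefficients, we get $\JJ(F^j)=\{J:J(B)\leq c_B-j\}$. Write $\pi\cong x_B\times\pi'$ and take $Y=F^{c_B-c}\times\pi'$.
\end{proof}

\begin{theorem}\label{comp}
The irreducible subquotients of $\sigma\times\pi$ are indexed by the ideals $I$ of $P_S$, and in $R$ they are given by
$$
L_I=\pi\sum_{J\in\JJ,\ J\cap P_S=I}X_J.
$$
\end{theorem}

\begin{proof}
Let $L$ be an irreducible subquotient. By Lemma \ref{filt}, the heights at members of $S$ are constant on $\JJ(L)$. So $\JJ(L)$ lies in one fibre of the map $J\mapsto J\cap P_S$. This map is onto the set of ideals of $P_S$. It remains to prove that two ideals in one fibre belong to the same $\JJ(L)$.

Their intersection is in the same fibre, and it is reached from each of them by removing one profile at a time. So it is enough to consider $J$ and $J'=J\sqcup\{p\}$, where $p$ is a profile of some $A\notin S$.

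Let $\pi'$ be the product of all $x_B$ with $B\in\CC\setminus\{A\}$. Let $L'$ be the irreducible subquotient of $\sigma\times\pi\times\pi'$ with $J'\in\JJ(L')$. Apply Lemma \ref{filt} to $\pi\times\pi'$, and then Lemma \ref{key}(2). We get $\JJ(L')\subseteq\{J,J'\}$. In $X_{J'}\pi\pi'$ the prime $x_A$ has exponent $-1$, so this element is not in $R$. Therefore $\JJ(L')=\{J,J'\}$.

Finally, $L'$ is a subquotient of $L\times\pi'$ for some irreducible subquotient $L$ of $\sigma\times\pi$. For this $L$ we have $J,J'\in\JJ(L)$.
\end{proof}

\section{Lattice of subrepresentations}

\begin{theorem}\label{lattice}
A set of irreducible subquotients of $\sigma\times\pi$ is the set of composition factors of a subrepresentation if and only if, together with $L_I$, it contains all $L_{I'}$ with $I'\subseteq I$.
\end{theorem}

\begin{proof}
Fix $I$. A suitable intersection over $B\in S$ of the subrepresentations of Lemma \ref{filt} has exactly the composition factors $L_{I'}$, $I'\subseteq I$. Sums of these realize all the sets in the theorem.

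Conversely, let $Y$ be a subrepresentation. Let $J$ and $J'=J\sqcup\{p\}$ be admissible, with $J'\in\JJ(Y)$. We shall prove that $J\in\JJ(Y)$. It then follows that $\JJ(Y)$ is closed under passing to smaller admissible ideals, which implies the theorem.

Let $p$ be a profile of $A$. If $A\notin S$, the claim follows from Theorem \ref{comp}. Suppose that $A\in S$, and define $\pi'$ as in the previous proof. Write
$$
\pi\times\pi'\cong\pi_1\times x_A^{m_A},
$$
where $\pi_1$ is a monomial involving all non-trivial members of $\CC$ except $A$. By Theorem \ref{comp} and Lemma \ref{key}(2), $\sigma\times\pi_1$ has an irreducible subquotient $L_1$ with $\JJ(L_1)=\{J,J'\}$. So $W=L_1\times x_A^{m_A}$ is a subquotient of $\sigma\times\pi\times\pi'$. By Theorem \ref{socle}, $W$ has a unique irreducible subrepresentation.

Every subrepresentation $Z$ of $\sigma\times\pi\times\pi'$ induces a subrepresentation of $W$, whose set of ideals is $\JJ(Z)\cap\{J,J'\}$. Lemma \ref{filt}, with $B=A$ and $c=J(A)$, produces one with the set $\{J\}$. If $J\notin\JJ(Y)$, then $Z=Y\times\pi'$ produces one with the set $\{J'\}$. These would be two different irreducible subrepresentations of $W$, a contradiction.
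\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Claims (1) and (2) follow from Lemmas \ref{links} and \ref{support} and Theorems \ref{comp} and \ref{lattice}. All maximal chains of ideals of $P$ run from $\emptyset$ to $P$, adding one element at a time. So (2) implies (3).
\end{proof}

\begin{remark}\label{label}\rm
The labelling of the $L_I$ does not depend on $\CC$, $N$ or $\rho_0$. Indeed, the subrepresentations of $\sigma\times x_B$ form a chain. Number its composition factors $Y_0,Y_1,\dots$ from the socle, and write $\pi\cong x_B\times\pi'$. Then $L_I$ occurs in $Y_k\times\pi'$ exactly for $k=|I\cap P_{\{B\}}|$, and these numbers determine $I$.

The map $(\tau,i,j)\mapsto(\tilde\tau,-i,-j)$ is an order reversing bijection from $P(\sigma,\pi)$ onto $P(\tilde\sigma,\tilde\pi)$. By the description just given, the contragredient of $L_I$ is the subquotient of $\tilde\sigma\times\tilde\pi$ labelled by the image of $P\setminus I$.
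\end{remark}

\section{Translation to the setting of the Langlands classification}

\subsection{The general case}
For $J\in\JJ$, put $\m_J=\m(\pi)+\sum_pe_J(p)\,\m_p$. This is an integral combination of segments.

\begin{proposition}\label{param}
The parameter $\m(L_I)$ is one of the $\m_J$ with $J\cap P_S=I$. For every segment $\G$,
$$
\rk_\G(\m(L_I))=\min\{\rk_\G(\m_J):J\cap P_S=I\}.
$$
\end{proposition}

\begin{proof}
Take $\Pi$ as in Lemma \ref{support}. By Theorem \ref{comp}, the composition factors of $L_I\times\Pi$ have the parameters $\m_J+\m(\Pi)$, where $J\cap P_S=I$. The largest of them is $\m(L_I)+\m(\Pi)$.
\end{proof}

\subsection{The unitary case}

\begin{proof}[Proof of Theorem \ref{main-L}]
Let $M$ be large, and consider the representations
\begin{equation}\label{flat}
u_\rho(n',d';t(n',d')),\qquad 1\leq n',d'\leq M.
\end{equation}
They include all factors of $\pi$ on the line of $\sigma$. After a common twist their third parameters are $\pm1/2$, so they are factors of complementary series. Their product is therefore irreducible, and we can choose $\CC$ to contain their sets.

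By repeated use of \eqref{tsystem}, $\sigma$ is a rational function of the representations \eqref{flat}. So no other $x_A$, $A\in\CC$, occurs in the monomials $X_J$. By Lemma \ref{key}(2), no other member of $\CC$ has a free profile. Thus $P_\CC=Q$, and we identify $\JJ$ with the set of ideals of $Q$.

\emph{The effect of one link.} Let $f\in Q$. By \eqref{tsystem}, the cluster $\CC$ can be flipped at the set of $f$. We use the notation of the proof of Proposition \ref{expansion}. By \eqref{mu}, the function
$$
\langle a_1\rangle+\langle a_2\rangle-\langle f\rangle-\langle b_1-1\rangle-\langle b_2-1\rangle+\langle f-1\rangle
$$
solves the first equation of \eqref{eta} with $p=f$. That equation has only one solution, so
\begin{equation}\label{ratio}
X_{J\sqcup\{f\}}/X_J=x_{a_1}x_{a_2}/(x_{b_1}x_{b_2}).
\end{equation}
For early $f$ the numerator consists of the two representations with parameters $(n'\pm1,d')$. For late $f$ it consists of those with parameters $(n',d'\pm1)$. Hence
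\begin{equation}\label{mJ}
\m_J=\m_Q+\sum_{q\in Q\setminus J}\theta_q.
\end{equation}
The complements $K=Q\setminus J$ of the ideals with $J\cap P=I$ are the filters of $Q$ which contain all high links and no low link. By definition, $K(I)$ contains all high links and no low link. We show that it is a filter, and that it minimizes $\sum_{q\in K}\rk_\G(\theta_q)$ for every $\G$.

\emph{Strings.} Since $t\geq0$, all links in $Q$ have $i,j>0$. Call the set of links with given $d'$ and $j$ a \emph{string}, and put $i_0=t-t_0-j$. The early links of a non-empty string have $n'\in C(n,i_0)$, and the late ones have $n'\in C(n,i_0-1)$. So the values of $n'$ form an interval with largest element $n+i_0-1$. From that end the links are alternately early and late, starting with an early one.

The order of $Q$ is generated by the relations
\begin{align*}
\text{(a)}&\quad (n',d',i,j)<(n'\pm1,d',i+1,j),\quad\text{the first link being late};\\
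\text{(b)}&\quad (n',d',i,j)<(n',d'\pm1,i,j-1),\quad\text{the first link being early}.
\end{align*}
Indeed, let $q<q'$. If $q$ is late, then $i$ increases strictly from $q$ to $q'$. If $q$ is early, then $j$ decreases strictly. Make a step (a) or (b) accordingly, moving $n'$ or $d'$ towards its value at $q'$, and upwards if the two values agree. The result is $\leq q'$, and it is a link by the triangle inequality.

\emph{The set $K(I)$ is a filter.} Let $q<q'$ be a relation (a) or (b), with $q\in K(I)$. In case (a) the two links are adjacent in a string. If $q'\notin K(I)$, the one with the smaller first coordinate must itself be low or high. So $q$ is high or $q'$ is low. Then $q'$ is high or $q$ is low, which is impossible.

In case (b), let $q_k$ and $q'_k$ be the links with first coordinate $n'+k$, $k\geq0$, in the strings of $q$ and $q'$. The second string has the larger $i_0$. So $q'_k$ exists whenever $q_k$ does, and Definition \ref{def-link} gives $q_k\leq q'_k$. For some $k$, the link $q_k$ is high and none of $q_0,\dots,q_k$ is low. The same then holds for the $q'_k$, and so $q'\in K(I)$.

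\emph{Minimality.} The number $\rk_\G(\theta(n',d';s))$ is $1$ if $\G$ is a segment of $\m_\rho(n',d'+1;s)$, and $0$ otherwise. To see this, write $\theta(n',d';s)$ as the sum, over the segments $[a,b]$ of that multisegment, of
$$
[a,b]+[a+1,b-1]-[a,b-1]-[a+1,b].
$$
List a string as $q_1,q_2,\dots$, now by decreasing $n'$. We have $\m_\rho(n'-1,d'+1;s\pm1)\subseteq\m_\rho(n',d'+1;s)$. So there is $l\geq0$, depending on $\G$ and the string, such that $\rk_\G(\theta_{q_k})$ is $(-1)^{k-1}$ for $k\leq l$ and $0$ for $k>l$.

For a filter $K$, put $\kappa_0=0$ and $\kappa_k=\one(q_k\in K)$. Let $c$ be the number of changes in the sequence $\kappa_0,\dots,\kappa_l$. By (a), the sequence can rise only at odd $k$ and fall only at even $k$. So the string contributes
$$
\sum_{k\leq l}(-1)^{k-1}\kappa_k=\begin{cases}\lceil c/2\rceil,&l\text{ odd},\\ \lfloor c/2\rfloor,&l\text{ even},\end{cases}
$$
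which is a non-decreasing function of $c$. For $K=K(I)$ the sequence changes only at low or high links, where its value is the same for all the filters under consideration. Hence $K(I)$ minimizes $c$, for all strings and all $\G$ at once.

By Proposition \ref{param} and \eqref{mJ}, $\m(L_I)=\m_Q+\sum_{q\in K(I)}\theta_q$. For $\pi=1$ we have $K(\emptyset)=\emptyset$ and $L_\emptyset=\sigma$. Since $\m_Q-\m(\pi)$ does not depend on $\pi$, this gives $\m_Q=\m(\sigma)+\m(\pi)$.
\end{proof}

\subsection{An example}

\begin{corollary}\label{asm}
Let $k\geq2$ and $n,d\geq k-1$. Let $\pi$ be the product of the Speh representations $u_\rho(n',d';0)$ for which $|n-n'|+|d-d'|\in\{k-2,k-4,\dots\}$. Then the irreducible subquotients of $u_\rho(n,d;k)\times\pi$ are indexed by the alternating sign matrices of size $k$. Its length is $\prod_{j=0}^{k-1}(3j+1)!/(k+j)!$, and its socle filtration has $1+\binom{k+1}3$ layers.
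\end{corollary}

\begin{proof}
The links are parametrized by the triples $(i,a,b)$ with $0<i<k$, $0\leq a<i$ and $0\leq b<k-i$. Here $n'=n+2a-i+1$ and $d'=d+2b-(k-i)+1$. The elements covering $(i,a,b)$ are those of the form $(i+1,a',b')$ with $a'\in\{a,a+1\}$ and $b'\in\{b-1,b\}$. This is the tetrahedral poset with $\binom{k+1}3$ elements whose ideals correspond to alternating sign matrices \cite{EKLP,St}. The number of these matrices is found in \cite{Ze}.
\end{proof}

\subsection{Several factors on both sides}

\begin{proposition}\label{sharp}
Let $\sigma=\sigma_1\times\dots\times\sigma_r$ be an irreducible unitary representation, written as a product of essentially Speh representations. Then $\nu^s\sigma\times\pi$ has multiplicity one for all $s\in\mathbb R$ and all irreducible unitary $\pi$ if and only if no two of the $\sigma_i$ lie on the same cuspidal line.
\end{proposition}

\begin{proof}
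If the lines are distinct, apply Theorem \ref{main} on each line.

Suppose that $\sigma_1$ and $\sigma_2$ lie on one line. Their cuspidal supports fill two segments whose centres are at distance less than $1$, so they contain a common element $\rho'$. Take $\tau=u_\rho(n',d';t')$ with $n',d'$ large and with support ending at $\nu^{-1}\rho'$. If $\sigma_i=u_\rho(n_i,d_i;t_i)$, then $t_i-t'\in C(n_i,n')+C(d_i,d')$. So $\tau$ has a link with both $\sigma_1$ and $\sigma_2$. Twist $\sigma$ and $\tau$ by the same $\nu^s$, so that $t'$ becomes $-1/2$.

Let $\pi$ be a high power of the product of all complementary series
$$
u_\rho(n'',d'';1/2)\times u_\rho(n'',d'';-1/2),\qquad n'',d''\leq M.
$$
Its part $\pi'$ on the line of $\nu^s\sigma_1$ is a high power of the product of the family \eqref{flat}, and this family contains $\nu^s\tau$. Expand $\nu^s\sigma_1$ and $\nu^s\sigma_2$ by Proposition \ref{expansion}. This writes $\nu^s\sigma_1\times\nu^s\sigma_2\times\pi'$ in $R$ as a sum of irreducible representations $X^{(1)}_{J_1}X^{(2)}_{J_2}\pi'$.

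For $i=1,2$, choose admissible ideals $J_i\subset J_i'$ which differ by one link with $\nu^s\tau$. By \eqref{ratio}, $X^{(1)}_{J_1'}X^{(2)}_{J_2}=X^{(1)}_{J_1}X^{(2)}_{J_2'}$. So some subquotient occurs at least twice, and this remains true after multiplying by the other factors.
\end{proof}

The multiplicities in $\nu^s\sigma\times\pi$ for two arbitrary irreducible unitary representations are not determined here.

\end{document}
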